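# Probabilistic Verification with Graded Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Kattwinkel (2025) show that an assignment of pass–fail tests to types suffices for every implementation problem if and only if it is most-discerning. For tests with more scores, they obtain only the "if" direction. We give a necessary and sufficient condition for every finite partially ordered score set, allowing the principal to randomize over a menu of tests. The condition asks for a conversion of scores that may depend on how the types plan to underperform. We then determine exactly where the most-discerning condition remains necessary: the score set must have at most one comparable pair, or consist of three linearly ordered grades. In general, deciding whether one test makes another redundant is coNP-hard.

*Keywords:* probabilistic verification, comparison of tests, stochastic evidence. *JEL codes:* D82, D86.

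## 1. Introduction

A principal who checks an agent's claims must decide which test to give after each claim. Many tests have more than two results. An examination returns a grade, and a search for records may turn up any of several documents. The agent can often make the result look worse than it is.

Ball and Kattwinkel (2025), henceforth BK, ask when tests can be chosen without reference to preferences. They call one test more discerning than another, for a given type, if a monotone conversion of its scores reproduces that type's performance on the other test and helps no other type. Their main result (Theorem 2) concerns pass–fail tests: a testing function suffices in every decision environment exactly when it gives each type a most discerning test. For richer scores, and for menus of tests, they prove only sufficiency.

This paper gives an exact condition in both settings. The starting observation is that a monotone conversion protects against all forms of underperformance at once. The principal needs less, because in any one environment each type has only one utility function. There are three main results.

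Theorem 1 characterizes the menus that suffice for all implementation. For every plan describing how each type underperforms, there must be a conversion that defeats that plan. The conversion may vary with the plan and need not be monotone. No type needs to have a best test.

Theorem 2 settles whether BK's equivalence extends as stated. It does if at most one pair of scores is comparable, or if the scores are three linearly ordered grades. It fails for every other finite score set, including four linearly ordered grades.

Theorem 3 shows that deciding whether a testing function suffices is coNP-hard. So, unless P = NP, BK's linear inequalities cannot be amended into an efficiently checkable exact condition.

Section 2 sets out the model. Section 3 contains the characterization, and Section 4 compares it with BK's order. Section 5 treats general stochastic evidence. Section 6 reviews related work, and Section 7 concludes. Proofs are in the appendix.

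## 2. Model

### 2.1 Setting

We use the model of BK, Section 7. The sets $\Theta$ of types, $T$ of tests, and $X$ of decisions are Polish. A *decision environment* consists of $X$ and a bounded Borel utility $u\colon X\times\Theta\to\mathbb R$ for the agent, extended linearly to lotteries. We write $\theta$ for a reported type and $i$ for a true type.

Scores lie in a finite partially ordered set $(S,\preceq)$. On test $\tau$, type $i$ draws a score from $\pi_{\tau|i}\in\Delta(S)$, where $\pi$ is Borel. He may secretly lower it at no cost. We call this *shading*.

Distributions on $S$ are row vectors, and functions on $S$ are column vectors. Write $p\preceq q$ if $pw\le qw$ for every (weakly) increasing $w$. Let $K$ be the set of stochastic matrices on $S$, called *conversions*. A conversion $k$ is *increasing* if its rows satisfy $k(s)\preceq k(s')$ whenever $s\preceq s'$.

Let $D\subset K$ consist of the matrices that move each score weakly down. Then $p\preceq q$ if and only if $p=qd$ for some $d\in D$ (Kamae, Krengel, and O'Brien, 1977, Theorem 1). For $w\in\mathbb R^S$, put $\overline w(s)=\max_{s'\preceq s}w(s')$. The value of optimal shading is
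$$\max_{d\in D}\,p\,d\,w=p\,\overline w .$$

### 2.2 Implementation

By BK's revelation principle (Proposition 1 and Section 7), it is enough to consider direct mechanisms in which the agent reports truthfully and does not shade. Such a mechanism consists of universally measurable maps $t\colon\Theta\to\Delta(T)$ and $g\colon\Theta\times T\to\Delta(X)^S$. It *implements* $f\colon\Theta\to\Delta(X)$ if, for all $\theta$ and $i$,
$$
f(\theta)=\mathbb E_{\tau\sim t(\theta)}\big[\pi_{\tau|\theta}\,g(\theta,\tau)\big],
\qquad
u(f(i),i)\ge \mathbb E_{\tau\sim t(\theta)}\Big[\pi_{\tau|i}\,\overline{u(g(\theta,\tau),i)}\Big].
\tag{1}
$$
Here $u(g(\theta,\tau),i)\in\mathbb R^S$ lists type $i$'s utility after each score.

A *menu* is a nonempty finite subset of $T$. If $\tau\mapsto\pi_{\tau|i}$ is continuous for every $i$, we also allow nonempty compact subsets. A *menu rule* $\hat T$ is a universally measurable map from types to menus, which carry the Hausdorff metric. A *testing function* is a menu rule with singleton values.

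A menu rule is *sufficient* if, in every decision environment, every implementable $f$ is implemented by a mechanism in which each $t(\theta)$ is concentrated on $\hat T(\theta)$.

## 3. Ordering tests

### 3.1 The covering order

BK call $\tau$ *more $\theta$-discerning* than $\psi$, written $\tau\succeq_\theta\psi$, if some increasing conversion $k$ satisfies
$$\pi_{\tau|\theta}k=\pi_{\psi|\theta},\qquad \pi_{\tau|i}k\preceq\pi_{\psi|i}\quad\text{for all } i\ne\theta .$$
A testing function $\hat t$ is *most-discerning* if $\hat t(\theta)\succeq_\theta\psi$ for all $\theta$ and $\psi$.

Fix a type $\theta$, a test $\psi$, and a menu $C$. A *shading plan* assigns to each type $i$ a continuous map $d_i\colon C\to D$. Continuity is automatic if $C$ is finite. A lottery $\gamma\in\Delta(C\times K)$ over pairs $(\tau,k)$ is *fair* if $\mathbb E_\gamma[\pi_{\tau|\theta}k]=\pi_{\psi|\theta}$.

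**Definition 1 (Covering).** The menu $C$ *$\theta$-covers* $\psi$ if, for every shading plan, there is a fair lottery $\gamma$ such that
$$\mathbb E_\gamma\big[\pi_{\tau|i}\,d_i(\tau)\,k\big]\preceq\pi_{\psi|i}\tag{2}$$
for every type $i$, including $i=\theta$.

For a single test $\tau$, the definition reads as follows. Whenever $p_i\preceq\pi_{\tau|i}$ for all $i$, some conversion $k$ satisfies
$$\pi_{\tau|\theta}k=\pi_{\psi|\theta},\qquad p_ik\preceq\pi_{\psi|i}\quad\text{for all } i .$$
If $\tau\succeq_\theta\psi$, then one increasing conversion works for every plan, so $\tau$ $\theta$-covers $\psi$.

### 3.2 Implementation with covering menus

**Theorem 1 (Implementation).** *Fix any finite partially ordered score set and any testing technology. For a menu rule $\hat T$, the following are equivalent.*

1. *For every type $\theta$, the menu $\hat T(\theta)$ $\theta$-covers every test in $T$.*
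2. *The menu rule $\hat T$ is sufficient.*

A mechanism must deter all shading plans together, so it may be surprising that they can be handled one at a time. The reason is that the agent's gain from deviating is affine in each of three objects: the conversion, the plan, and the utilities. Implementation asks that, for all utilities, some conversion work against all plans. One minimax argument lets the conversion depend on the plan as well. A second removes its dependence on the utilities.

For pass–fail tests, covering has a simple form. Write $\pi(\tau|i)$ for the probability of passing.

**Corollary 1 (Pass–fail menus).** *Let $S=\{0\prec1\}$. A menu $C$ $\theta$-covers $\psi$ if and only if some lottery over triples $(\tau,k_0,k_1)$, with $\tau\in C$ and $0\le k_0\le k_1\le1$, satisfies*
$$\mathbb E\big[\pi(\tau|i)k_1+(1-\pi(\tau|i))k_0\big]\le\pi(\psi|i)\quad\text{for all } i,$$
*with equality at $i=\theta$.*

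With singleton menus, Theorem 1 and Corollary 1 recover BK's main theorem. With more scores, dependence on the plan matters.

**Example 1 (Certificates).** The scores are three plain documents, $1,2,3$, and a certificate $c_A$ for each nonempty $A\subset\{1,2,3\}$. The only strict comparisons are $j\prec c_A$ for $j\in A$. There are four types and two tests. Type $j\in\{1,2,3\}$ obtains document $j$ on both tests. On test $\tau$, type $\theta$ obtains $c_{123}$ with probability $1/2$ and each of $c_1,c_2,c_3$ with probability $1/6$. On test $\psi$, he obtains each of $c_{12},c_{13},c_{23}$ with probability $1/3$.

Here $\tau\not\succeq_\theta\psi$. The constraint for type $j$ forces the conversion to fix document $j$. An increasing conversion must then fix $c_{123}$, the only score above all three documents. This violates fairness.

Yet $\psi$ is redundant. In a given mechanism that uses $\psi$, suppose document 1 is the plain document that type $\theta$ likes best. Give $\tau$ instead. Convert $c_{123}$ and $c_1$ into an even lottery over $c_{12}$ and $c_{13}$, convert $c_2$ and $c_3$ into $c_{23}$, and fix the other scores. Every type's distribution on $\psi$ is reproduced, and nobody gains by shading. The other two cases are symmetric.

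## 4. When is discernment necessary?

**Theorem 2 (Classification of score sets).** *For a finite partially ordered set $S$, the following are equivalent.*

1. *For every type space and every technology with scores in $S$, a testing function is sufficient if and only if it is most-discerning.*
2. *Either $S$ has at most one pair $s\prec s'$, or $S$ is a chain with exactly three elements.*

*If condition 2 fails, there is a counterexample with two tests and at most three types.*

Thus BK's equivalence holds for the grades low, middle, and high, but fails once any fourth score is added. It also fails when there are two incomparable findings, either of which can be replaced by a blank.

The positive result for three grades rests on a dimension count. The fair conversions lie in a four-dimensional space, so by Helly's theorem any obstruction involves at most five constraints. We show that covering rules out every obstruction of that size.

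For finite technologies, discernment can be checked by linear programming. Sufficiency is harder.

**Theorem 3 (Complexity).** *Given finite $\Theta$ and $S$, two tests $\tau$ and $\psi$, and rational score distributions, it is coNP-hard to decide whether the constant testing function $\tau$ is sufficient. This holds even when $S$ contains no three-element chain.*

## 5. Beyond ordered scores

The argument behind Theorem 1 also applies to the signal-choice model of Ben-Porath, Dekel, and Lipman (2026). Let $\Theta$ and $S$ be finite, and drop the order on $S$. Type $i$ privately chooses a distribution from a nonempty compact convex set $A_i\subset\Delta(S)$.

A mechanism assigns to each report $j$ a recommendation $a_j\in A_j$ and a rule $g_j\in\Delta(X)^S$. It is incentive compatible if $a_i\,u(g_i,i)\ge p\,u(g_j,i)$ for all $i,j$ and all $p\in A_i$. For $a,b\in A_\theta$, say that $a$ *can replace* $b$ if, in every environment, each social choice function induced by an incentive compatible mechanism with $a_\theta=b$ is also induced by one with $a_\theta=a$.

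**Proposition 1 (Signal choice).** *The distribution $a$ can replace $b$ if and only if, for every $(p_i)\in\prod_iA_i$, some $k\in K$ satisfies*
$$ak=b,\qquad p_ik\in A_i\ \text{ for all } i\ne\theta,\qquad p_\theta k-b\in\operatorname{cl}\operatorname{cone}(A_\theta-b).$$

## 6. Related literature

Green and Laffont (1986) and Bull and Watson (2007) give conditions under which deterministic verification has a reduced form. BK is the closest work on probabilistic verification. The model, the use of score conversions, and the idea of proving necessity by turning scores into decisions all come from their paper.

Ben-Porath, Dekel, and Lipman (2026) prove a replacement theorem for stochastic evidence. Their informativeness order requires one garbling that works for all feasible deviations. Example 1 shows that this is more than replacement requires, and Proposition 1 gives the exact condition.

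Our separation arguments follow the tradition of Blackwell (1953). Letting an object depend on what an adversary selects has precedents. Rahman (2012) allows different deviations to be detected in different ways. Wang (2024) compares ambiguous experiments through garblings that vary with the prior.

Two recent papers compare verification technologies in other settings. Whitmeyer and Zhao (2026) rank exogenous signals for allocating an object that all types want. Whitmeyer and Zhang (2026) rank deterministic evidence structures under mediation.

## 7. Conclusion

A menu of graded tests suffices for implementation exactly when every shading plan can be met by some fair conversion. For testing functions, this reduces to BK's condition on a short list of score sets, and on no others. Our results do not cover infinite score sets or noncompact menus. The complexity of checking sufficiency for linearly ordered scores also remains open.

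## Appendix A. Proofs

### A.1 A duality lemma

Fix $\theta$, $\psi$, and $C$. For a lottery $\gamma$ and an increasing function $w$, let
$$G_i(\gamma,w)=\mathbb E_\gamma\big[\pi_{\tau|i}\,\overline{kw}\big]-\pi_{\psi|i}w .$$

**Lemma 1.** *The following are equivalent.*

*(a) $C$ $\theta$-covers $\psi$.*

*(b) For every finite $F\subset\Theta$ and all increasing $(w_i)_{i\in F}$, some fair $\gamma$ satisfies $\sum_{i\in F}G_i(\gamma,w_i)\le0$.*

*(c) For every $I\subset\Theta$, all increasing $(w_i)_{i\in I}$, and every shading plan, some fair $\gamma$ satisfies $G_i(\gamma,w_i)\le0$ for $i\in I$ and (2) for $i\notin I$.*

If $C$ is a singleton, $\gamma$ can be replaced throughout by its mean conversion, because $k\mapsto\overline{kw}$ is convex.

*Proof.* Clearly (c) implies (a) and (b). Consider the functions on $C\times K$ of the form
$$\mathcal L(\tau,k)=(\pi_{\tau|\theta}k-\pi_{\psi|\theta})\phi+\sum_{i\in F}\big(\pi_{\tau|i}\,\overline{kw_i}-\pi_{\psi|i}w_i\big),\tag{3}$$
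where $\phi\in\mathbb R^S$, $F$ is finite, and each $w_i$ is increasing. Let (d) be the statement that no such function is strictly positive on all of $C\times K$. Integrating (3) shows that (b) implies (d).

*(a) implies (d).* Suppose $\mathcal L>0$ everywhere. For $d\in D^F$, define $\ell(\tau,k,d)$ by replacing $\overline{kw_i}$ with $d_ikw_i$ in (3). Then $\mathcal L=\max_d\ell$, and $\ell$ is affine in $k$ and in $d$ separately.

By the minimax theorem, each $\sigma\in C$ has a $d^\sigma$ with $\min_k\ell(\sigma,k,d^\sigma)>0$. The inequality persists, with the same $d^\sigma$, for all tests in a neighborhood of $\sigma$ in $C$. Take a finite subcover and average the $d^\sigma$ with a subordinate partition of unity. This gives a continuous $d(\cdot)$ with $\ell(\tau,k,d(\tau))>0$ for all $(\tau,k)$. Let the types outside $F$ not shade. The lottery supplied by (a) for this plan gives $\ell(\tau,k,d(\tau))$ a nonpositive expectation, a contradiction.

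*(d) implies (c).* The requirements in (c) say that $\mathbb E_\gamma h\le0$ for each of the following continuous functions $h$:

- $(\pi_{\tau|\theta}k-\pi_{\psi|\theta})\phi$, for $\phi\in\mathbb R^S$;
- $\pi_{\tau|i}\overline{kw_i}-\pi_{\psi|i}w_i$, for $i\in I$;
- $\pi_{\tau|i}d_i(\tau)kw-\pi_{\psi|i}w$, for $i\notin I$ and $w$ increasing.

If these requirements are inconsistent, then finitely many are, since $\Delta(C\times K)$ is compact. Separate the compact convex set of their attainable expectations from the nonpositive orthant. This yields a nonnegative combination of the functions that is strictly positive on $C\times K$. Collect the terms of each type and use $d_i(\tau)kw\le\overline{kw}$. The combination is bounded above by a function of the form (3), contrary to (d). ∎

### A.2 Proof of Theorem 1

*2 implies 1.* Fix $\theta$, $\psi$, a finite set $F$, and increasing $(w_i)_{i\in F}$. Let $X=S$. Set $u(\cdot,i)=w_i$ for $i\in F$, and $u(\cdot,i)=0$ otherwise. Giving $\psi$ after every report and taking the score as the decision implements $f(i)=\pi_{\psi|i}$.

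Let $(t,g)$ implement $f$ within the menus $\hat T$. Each $g(\theta,\tau)$ is a conversion. Let $\gamma$ be the law of $(\tau,g(\theta,\tau))$ under $t(\theta)$. By (1), $\gamma$ is fair and $G_i(\gamma,w_i)\le0$ for all $i\in F$. So Lemma 1(b) holds.

*1 implies 2.* Let $(t,g)$ implement $f$. For each $(\theta,\psi)$, apply Lemma 1(c) with $C=\hat T(\theta)$, $I=\Theta$, and $w_i=\overline{u(g(\theta,\psi),i)}$. This gives a lottery $\gamma(\theta,\psi)$. We show below that it can be chosen universally measurably.

After report $\theta$, draw $\psi\sim t(\theta)$ and then $(\tau,k)\sim\gamma(\theta,\psi)$. Let $t'(\theta)$ be the law of $\tau$, and set
$$g'(\theta,\tau)=\mathbb E[\,k\,g(\theta,\psi)\mid\tau\,].$$
A universally measurable version exists by disintegration of kernels (Bertsekas and Shreve, 1978, Proposition 7.27). By fairness, $(t',g')$ induces $f$. By Jensen's inequality, type $i$'s best payoff from reporting $\theta$ is at most
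$$\mathbb E\Big[\pi_{\tau|i}\,\overline{k\,u(g(\theta,\psi),i)}\Big]\le\mathbb E\big[\pi_{\tau|i}\,\overline{kw_i}\big]\le\mathbb E\big[\pi_{\psi|i}w_i\big]\le u(f(i),i).$$
Hence $(t',g')$ implements $f$.

*Measurable selection.* The menus form a Borel subset of the Polish space of nonempty compact subsets of $T$. So the tuples $\omega=(\theta,\psi,C,z)$, with $z\in\Delta(X)^S$, form a standard Borel space. Let $\Gamma_i(\omega)\subset\Delta(T\times K)$ consist of the fair lotteries concentrated on $C\times K$ that satisfy $G_i(\gamma,\overline{u(z,i)})\le0$. Each $\Gamma_i(\omega)$ is compact. The relation $\gamma\in\Gamma_i(\omega)$ is Borel in $(\omega,i,\gamma)$, since it is defined by integrals of bounded Borel functions. Put $\Gamma=\bigcap_i\Gamma_i$.

For a closed set $H$, compactness shows that $\Gamma(\omega)\cap H$ is empty if and only if
$$\Gamma_{i_1}(\omega)\cap\dots\cap\Gamma_{i_n}(\omega)\cap H=\varnothing\quad\text{for some } n\ge1 \text{ and some } i_1,\dots,i_n .$$
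A Borel set with compact sections has a Borel projection (Kechris, 1995, Theorem 18.18). The displayed equality is therefore a Borel condition on $(\omega,i_1,\dots,i_n)$. Hence $\{\omega:\Gamma(\omega)\cap H=\varnothing\}$ is analytic, and so universally measurable.

Open sets are countable unions of closed sets, so $\Gamma$ is weakly measurable for the universal $\sigma$-algebra. The Kuratowski–Ryll-Nardzewski theorem gives a universally measurable selection on the set where $\Gamma$ is nonempty. Compose it with $(\theta,\psi)\mapsto(\theta,\psi,\hat T(\theta),g(\theta,\psi))$. ∎

### A.3 Proof of Corollary 1

The stated lottery uses only increasing conversions, so it works for every plan. Conversely, apply Lemma 1(c) with $I=\Theta$ and each $w_i$ equal to the indicator of passing. Set $k_s=\overline{kw_i}(s)$ for $s=0,1$. This gives $k_0\le k_1$ and all the inequalities. At $i=\theta$, the reverse inequality follows from fairness and $\overline{kw_\theta}\ge kw_\theta$. ∎

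### A.4 Proof of Theorem 2: condition 2 implies condition 1

By Theorem 1, it suffices to show that if $\tau$ $\theta$-covers $\psi$, then $\tau\succeq_\theta\psi$. Write $P_i=\pi_{\tau|i}$, $Q_i=\pi_{\psi|i}$, $P=P_\theta$, and $Q=Q_\theta$.

**At most one comparable pair.** If there is no such pair, every conversion is increasing, and we use the plan with no shading. Otherwise let $s\prec s'$ be the only pair. Let $d$ move $s'$ to $s$ and fix all other scores.

If $P(s')>0$, let only type $\theta$ shade, using $d$. The resulting $k$ satisfies $Pdk\preceq Pk$, so $k(s)\preceq k(s')$. Thus $k$ is the required increasing conversion.

If $P(s')=0$, let every type use $d$, and let $k$ be the resulting conversion. Then $dk$ is increasing and fair, and $P_idk\preceq Q_i$ for all $i$.

**Three grades, without full support.** Let $S=\{1\prec2\prec3\}$, and suppose $P$ has at most two support points. Let $\rho(s)$ be the highest support point weakly below $s$, if there is one. Let type $\theta$ shade to his lowest support point. Let every other type move $s$ to $\rho(s)$ where this is defined, and not shade elsewhere.

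As above, the resulting $k$ is increasing on the support of $P$. Put $k'(s)=k(\rho(s))$ where $\rho(s)$ is defined, and let $k'(s)$ be the point mass at $1$ elsewhere. Then $k'$ is increasing and fair, and $P_ik'\preceq P_id_ik\preceq Q_i$ for $i\neq\theta$.

**Three grades, with full support.** Describe a conversion by $x=k\mathbf 1_{\{2,3\}}$ and $y=k\mathbf 1_{\{3\}}$. Fairness confines $(x,y)\in\mathbb R^6$ to a four-dimensional affine space. In this space we must satisfy the following scalar inequalities:

- *bounds:* each $x_s$ and $y_s$ is at least $0$ and at most $1$;
- *links:* $y_s\le x_s$;
- *$x$-monotonicity and $y$-monotonicity:* $x_s\le x_{s+1}$ and $y_s\le y_{s+1}$;
- *deterrence:* $P_ix\le Q_i\{2,3\}$ and $P_iy\le Q_i\{3\}$, for $i\ne\theta$.

The bounds define a compact set. By Helly's theorem, it is enough to show that any five of the inequalities are consistent in this space.

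Apply Lemma 1(c) with $I=\{\theta\}$, $w_\theta=\mathbf 1_{\{2,3\}}$, and no shading. The resulting conversion has $P\overline x\le Px$, so $x$ is increasing by full support. It thus satisfies everything except possibly $y$-monotonicity. With $w_\theta=\mathbf 1_{\{3\}}$, we get a conversion satisfying everything except possibly $x$-monotonicity. Pairing the first $x$ with the second $y$ satisfies everything except possibly the links.

We may therefore assume that the five inequalities include a link and both kinds of monotonicity. At most two are then deterrence inequalities. It remains to find an increasing fair conversion satisfying any given set of at most two deterrence inequalities.

*Case 1: no type appears twice.* Apply Lemma 1(c), assigning to each type involved the indicator function from his inequality. Let $(x,y)$ be the result. Then $k'=(\overline x,\overline y)$ is an increasing conversion that satisfies the chosen inequalities, and $Pk'\succeq Q$.

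Let $m$ be the transition matrix of the quantile coupling from $Pk'$ to $Q$. On the support of $Pk'$, it is increasing and moves scores weakly down. Every row of $k'$ is concentrated on this support. So $k'm$ is increasing and fair, and $P_ik'm\preceq P_ik'$ for all $i$.

*Case 2: both inequalities concern type $i$.* We iron, as in Myerson (1981). Let $H$ be the least concave majorant of the points $(P\{1,\dots,s\},P_i\{1,\dots,s\})$ for $s=0,\dots,3$. Define a distribution $p$ by $p\{1,\dots,s\}=H(P\{1,\dots,s\})$. Then $p\preceq P_i$, and the ratio $r=p/P$ is weakly decreasing. Moreover, $S$ splits into intervals on each of which $r$ is constant and $p$ and $P_i$ have equal mass.

Form $k^\circ$ from the quantile coupling of $P$ and $Q$ by averaging its rows within each interval, with weights $P$. Then $k^\circ$ is increasing and fair, and $P_ik^\circ=pk^\circ$.

For a fair $k$ and an increasing $w$, the number $pkw$ is the expectation of $r(s)w(s')$ under a coupling of $P$ and $Q$. The quantile coupling minimizes it, by the rearrangement inequality, and the averaging leaves its value unchanged. Hence $pk^\circ\preceq pk$ for every fair $k$. Covering supplies a fair $k$ with $pk\preceq Q_i$. Therefore $P_ik^\circ\preceq Q_i$. ∎

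### A.5 Proof of Theorem 2: the counterexamples

Suppose condition 2 fails.

**Step 1: four configurations.** The set $S$ contains a subset $R$ whose induced order is one of the following.

- *V:* $R=\{1,2,3\}$, with only $1\prec2$ and $1\prec3$.
- *Λ:* $R=\{1,2,3\}$, with only $1\prec3$ and $2\prec3$.
- *Chain:* $R=\{1,2,3,4\}$, with $1\prec2\prec3$, and $4$ either above all three or incomparable to all three.
- *Pairs:* $R=\{1,2,3,4\}$, with only $1\prec2$ and $3\prec4$.

Indeed, if neither V nor Λ occurs, comparability is transitive and $S$ is a disjoint union of chains. Either two chains are nontrivial, or one has at least three elements and $|S|\ge4$. We choose V whenever it occurs.

There is a map $\rho\colon S\to R$ that fixes $R$ and satisfies $\rho(s)\preceq r$ whenever $s\preceq r\in R$. In case V, send $S\setminus R$ to $1$. In the other cases, the elements of $R$ above $s$ form a chain. Send $s$ to the least of them, or anywhere in $R$ if there are none.

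We define conversions on $R$ and extend them by $k(s)=k(\rho(s))$. With this convention,
$$kw\text{ increasing on }R\quad\Longrightarrow\quad\overline{kw}=kw\text{ on }R.\tag{4}$$

**Step 2: the tests.** Identify a distribution on $R'=\{1,2,3\}$ with its masses $(x,y)$ on the two upper sets in the table below. The distributions then form a triangle. Up to a constant, the expectation of an increasing function on $R'$ is $ax+by$ with $(a,b)\in W$. Here $W=\mathbb R_+^2$, except that $W=\mathbb R_+\times\mathbb R$ in case Pairs. The stochastic order on $\Delta(R')$ is the same whether computed in $R'$ or in $S$.

The types are $0,\dots,n$, where $n=2$ in case Chain and $n=1$ otherwise. Let $P_0$ be uniform on $R$. The table gives the other distributions $P_i$ on $R$, and an increasing map $k^*=(x^*,y^*)$ from $R$ to the triangle.

| Case | Upper sets | Triangle | $P_1$; $P_2$ | $x^*$ | $y^*$ |
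|---|---|---|---|---|---|
| V | $\{2\},\{3\}$ | $x,y\ge0,\ x+y\le1$ | $(0,0,1)$ | $(1,1,2)/4$ | $(1,3,1)/4$ |
| Λ | $\{1,3\},\{2,3\}$ | $x,y\le1,\ x+y\ge1$ | $(1,0,1)/2$ | $(1,3,3)/4$ | $(3,2,3)/4$ |
| Chain | $\{2,3\},\{3\}$ | $0\le y\le x\le1$ | $(2,0,3,5)/10$; $(2,5,3,0)/10$ | $(2,3,3,4)/5$ | $(1,1,2,4)/5$ |
| Pairs | $\{2\},\{3\}$ | $x,y\ge0,\ x+y\le1$ | $(1,0,2,1)/4$ | $(1,2,0,1)/4$ | $(2,2,2,2)/4$ |

The point $P_0k^*$ is interior to the triangle. For small $\varepsilon>0$, let $T=\{\tau,\psi\}$, where
$$\pi_{\tau|i}=P_i\ \ (i\ge0),\qquad\pi_{\psi|i}=P_ik^*\ \ (i\ge1),\qquad\pi_{\psi|0}=P_0k^*+(\varepsilon,0).$$

**Step 3: an identity.** Let $h=(\xi,\eta)$ be a perturbation of $k^*$. The forms $E_1,E_2$ below correspond to the monotonicity constraints that bind at $k^*$. The forms $B,B'$ correspond to the triangle constraints that bind. All other constraints are slack.

| Case | $E_1$ | $E_2$ | $B$ | $B'$ |
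|---|---|---|---|---|
| V | $\xi_1-\xi_2$ | $\eta_1-\eta_3$ | $\xi_2+\eta_2$ | none |
| Λ | $\xi_2-\xi_3$ | $\eta_1-\eta_3$ | $-\xi_1-\eta_1$ | none |
| Chain | $\xi_2-\xi_3$ | $\eta_1-\eta_2$ | $\eta_4-\xi_4$ | none |
| Pairs | $\eta_1-\eta_2$ | $\eta_4-\eta_3$ | $\xi_2+\eta_2$ | $-\xi_3$ |

Comparing coefficients gives
$$
\begin{aligned}
\text{V:}&& 3P_0\xi+6P_0\eta&=P_1\xi+4P_1\eta+E_1+2E_2+2B,\\
\Lambda\text{:}&& 6P_0\xi&=8P_1\xi+2P_1\eta+2E_1+E_2+2B,\\
\text{Chain:}&& 8P_0\xi+12P_0\eta&=8P_1\xi+2P_1\eta+2P_2\xi+8P_2\eta+E_1+E_2+2B,\\
\text{Pairs:}&& 16P_0\xi+12P_0\eta&=16P_1\xi+8P_1\eta+E_1+E_2+4B+4B'.
\end{aligned}
$$
Omitting $B'$ where it is absent, each identity has the form
$$\alpha P_0\xi+\beta P_0\eta=\sum_{i\ge1}w_i^*\cdot P_ih+\lambda_1E_1+\lambda_2E_2+\lambda(B+B'),\tag{5}$$
where $\alpha,\lambda_1,\lambda_2,\lambda$ and both entries of each $w_i^*$ are strictly positive.

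The forms in each case other than $B$ are linearly independent, counting both $P_0\xi$ and $P_0\eta$. For V, Λ, and Pairs, this is a direct check on the $\xi$-forms and the $\eta$-forms separately. For Chain, $P_0,P_1,P_2$ are independent and annihilate $(-1,1,-1,1)$, whereas $E_1$ and $E_2$ do not.

Now take any $v=(v_1,\dots,v_n)\in(\mathbb R^2)^n$ and $e\in\mathbb R^2$ with $w^*\cdot v+\lambda_1e_1+\lambda_2e_2=\alpha$. By independence, there is an $h$ with
$$P_0h=(1,0),\qquad P_ih=v_i\ \ (i\ge1),\qquad (E_1,E_2)=e,\qquad B'=0.\tag{6}$$
Then (5) forces $B=0$. So $k^*+\varepsilon h$ is a conversion for all small $\varepsilon$, and it is fair for type $0$.

**Step 4: $\tau\not\succeq_0\psi$.** Suppose an increasing $k$ witnesses $\tau\succeq_0\psi$. By fairness, its rows on $R$ are concentrated on $R'$. For $h=k-k^*$, the left side of (5) is $\alpha\varepsilon>0$. But each $w_i^*\cdot P_ih$ is nonpositive, as are $E_1,E_2,B,B'$. This is a contradiction.

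**Step 5: $\tau$ $0$-covers $\psi$ for small $\varepsilon$.** By Lemma 1(b) and (4), it suffices to find one $\varepsilon>0$ with the following property. For all $w_0\in W$ and $w=(w_1,\dots,w_n)\in W^n$, some fair $k$ makes $kw_0,\dots,kw_n$ increasing on $R$ and satisfies
$$\sum_{i\ge1}w_i\cdot P_i(k-k^*)\le0.\tag{7}$$
These requirements are preserved when $w$ is multiplied by a nonnegative scalar. So we may restrict $w$ to the compact set $\Sigma=\{w\in W^n:\|w\|=\|w^*\|\}$.

*Utilities near $w^*$.* Let $h^1$ and $h^2$ solve (6) with $v=0$ and with $e=(\alpha/\lambda_1,0)$ and $e=(0,\alpha/\lambda_2)$, respectively. Both conversions $k^j=k^*+\varepsilon h^j$ satisfy (7). Each $k^*w_i^*$ is strictly increasing on $R$. So there is an open neighborhood $O$ of $w^*$ such that, for all small $\varepsilon$ and all $w\in O$, every $k^jw_i$ with $i\ge1$ is increasing on $R$.

It remains to choose $j$ according to $w_0=(a,b)$.

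- In the first three cases, $k^1$ violates monotonicity between adjacent scores only in the $x$-coordinate, at one pair, by $\varepsilon\alpha/\lambda_1$. Across that pair, $y$ rises by at least $1/5-O(\varepsilon)$. So for small $\varepsilon$, $k^1w_0$ is increasing whenever $0\le a\le b$. Symmetrically, $k^2w_0$ is increasing whenever $0\le b\le a$.
- In case Pairs, $x$ rises across both pairs for small $\varepsilon$. Across both pairs, $y$ weakly falls under $k^1$ and weakly rises under $k^2$. Use $k^1$ if $b\le0$ and $k^2$ if $b\ge0$.

The bound on $\varepsilon$ does not depend on $w_0$.

*Other utilities.* A point $w\in\Sigma\setminus O$ is not a multiple of $w^*$, because $-w^*\notin W^n$. So there is a $v$ with $w^*\cdot v=\alpha$ and $w\cdot v<0$. Solve (6) with this $v$ and $e=0$. For small $\varepsilon$, the conversion $k^*+\varepsilon h$ is increasing on $R$. It satisfies (7) on the open set $\{w':w'\cdot v<0\}$. Finitely many such sets cover $\Sigma\setminus O$, so a single $\varepsilon$ works for all $w$ and $w_0$.

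**Step 6: conclusion.** For $i\ge1$, the conversion $k^*$ is fair for type $i$ and increasing on $R$, and $P_jk^*\preceq\pi_{\psi|j}$ for every $j$. By (4) and Lemma 1(b), $\tau$ $i$-covers $\psi$. Every test covers itself. By Theorem 1, the constant testing function $\tau$ is sufficient. By Step 4, it is not most-discerning. ∎

### A.6 Proof of Theorem 3

We generalize Example 1. The scores are a finite set $N$ of plain documents, together with certificates $c_A$ indexed by some nonempty sets $A\subset N$. The only strict comparisons are $j\prec c_A$ for $j\in A$. Type $j\in N$ obtains $j$ on both tests. One further type, $\theta$, draws a certificate from $P$ on $\tau$ and from $Q$ on $\psi$.

*Claim.* The constant testing function $\tau$ is sufficient if and only if
$$P\{c_A:A\cap L\ne\varnothing\}\le Q\{c_A:A\cap L\ne\varnothing\}\quad\text{for all }L\subset N.\tag{8}$$

Suppose it is sufficient, so that $\tau$ $\theta$-covers $\psi$. Let type $\theta$ shade each $c_A$ with $A\cap L\neq\varnothing$ to a document in $A\cap L$. The resulting conversion fixes each document $j$, by (2) for type $j$. Evaluating (2) for type $\theta$ on the upper set generated by $L$ gives (8).

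Conversely, assume (8), and fix increasing functions $(w_i)$. Put $m(c_A)=\max_{j\in A}w_\theta(j)$, so that $m(c_A)\le w_\theta(c_A)$. Apply (8) to the upper level sets of $w_\theta$ in $N$. This shows that $m$ is stochastically larger under $Q$ than under $P$. So there is a coupling from $P$ to $Q$ along which $m$ never falls.

Let $k$ follow this coupling on the support of $P$ and fix all other scores. Then $k$ is fair for every type. Also $(kw_\theta)(c_A)\ge m(c_A)$, so $kw_\theta$ is increasing. The other types cannot shade. Thus every $G_i$ is zero. Lemma 1(b) and Theorem 1 prove the claim.

We reduce from the following problem: given a simple graph on a set $V$ of $n\ge1$ vertices and an integer $0\le r\le n^2$, does every cut have at most $r$ edges? This problem is coNP-complete (Garey, Johnson, and Stockmeyer, 1976).

Let $N=V\cup\{a,b\}$, where $a$ and $b$ are new points. Let $\chi_{jl}(L)$ indicate that $L$ contains exactly one of $j$ and $l$. Define
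$$\Phi=n\sum_{j\in V}(\chi_{aj}+\chi_{bj})-(n^2-r)\chi_{ab}-\sum_{\text{edges }jl}\chi_{jl}.$$
If $L$ separates $a$ from $b$, then $\Phi(L)$ is $r$ minus the size of the cut defined by $L\cap V$. Otherwise, let $q$ vertices lie on the side opposite $a$ and $b$. Then $\Phi(L)\ge2nq-nq\ge0$. So $\Phi\ge0$ everywhere if and only if every cut has at most $r$ edges.

Let $\kappa_A(L)$ indicate that $A$ meets $L$. We have $\chi_{jl}=2\kappa_{\{j,l\}}-\kappa_{\{j\}}-\kappa_{\{l\}}$. Hence $\Phi=\sum_A\mu_A\kappa_A$, where $A$ ranges over sets of size one or two, and the integers $\mu_A$ sum to zero and are not all zero. Let $Q$ and $P$ be the normalized positive and negative parts of $\mu$. They can be computed in polynomial time, and (8) is equivalent to $\Phi\ge0$. ∎

### A.7 Proof of Proposition 1

Let $\sigma_i(w)=\max_{p\in A_i}pw$. Let $K_0=\{k\in K:ak=b\}$, a nonempty compact convex set. Let $\mathcal W$ be the closed convex cone of profiles $(w_i)$ with $bw_\theta=\sigma_\theta(w_\theta)$. We first show that $a$ can replace $b$ if and only if
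$$\text{for every }w\in\mathcal W,\text{ some }k\in K_0\text{ satisfies }\sigma_i(kw_i)\le\sigma_i(w_i)\text{ for all }i.\tag{9}$$

Assume (9), and take an incentive compatible mechanism with $a_\theta=b$. The profile $w_i=u(g_\theta,i)$ lies in $\mathcal W$. Replacing $(b,g_\theta)$ by $(a,kg_\theta)$ preserves the outcome and all incentive constraints.

Conversely, given $w\in\mathcal W$, take $X=S$ and $u(\cdot,i)=w_i$. Let the decision equal the signal. Recommend $b$ to type $\theta$ and a maximizer of $pw_i$ to each other type $i$. This mechanism is incentive compatible. In its replacement, the rule for report $\theta$ is the conversion required by (9).

Now let $J(k,p,w)=\sum_i[p_ikw_i-\sigma_i(w_i)]$. This function is affine in $k$, affine in $p$, and concave in $w$. Each $w_i$ can be rescaled separately within $\mathcal W$. So, by separation, (9) is equivalent to
$$\min_{k\in K_0}\max_pJ(k,p,w)\le0\quad\text{for all }w\in\mathcal W.$$
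By the minimax theorem in $(k,p)$, this says that $\min_{k\in K_0}J(k,p,w)\le0$ for all $p$ and all $w\in\mathcal W$. Apply the minimax theorem again in $(k,w)$, on the unit ball of $\mathcal W$. The condition becomes: for every $p$, some $k\in K_0$ has $J(k,p,w)\le0$ for all $w\in\mathcal W$.

Varying one $w_i$ at a time, the last inequality holds exactly when $p_ik\in A_i$ for $i\ne\theta$ and $p_\theta k-b$ lies in the polar of the normal cone to $A_\theta$ at $b$. That polar is $\operatorname{cl}\operatorname{cone}(A_\theta-b)$. ∎
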